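# Optimal shadow process tomography of general quantum channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical shadow of a quantum channel is an experimental record from which output expectation values can be predicted for inputs and observables chosen later. For an arbitrary $n$-qubit channel, the original protocols need a number of channel uses that grows as $4^n$ times the squared Frobenius norm of the observable. Optimal protocols have since been found for unitary channels. In this work we treat arbitrary channels. For observables of bounded rank, we show that $\Theta(2^{4n/3})$ uses are necessary and sufficient. We also determine, in that case, the optimal dependence on the accuracy, the number of predictions, and the number of uses that can be kept coherent. For arbitrary bounded observables at constant accuracy, we show that the cost is $4^n$ up to a factor $\mathcal O(n)$. The upper bounds come from a collective measurement on Choi states. The lower bounds hold for all adaptive protocols, including those with quantum memory.

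## I. Introduction

An experimenter who characterizes a quantum device rarely knows every question that will later be asked about it. Classical shadows [1] address this problem for states: one measures first, stores a classical record, and chooses observables afterwards. Kunjummen, Tran, Carney, and Taylor [2], and independently Levy, Luo, and Clark [3], extended the idea to an $n$-qubit channel $\mathcal E$, where the quantities to predict are $\mathrm{Tr}[\mathcal E(\rho)O]$. Let $d=2^n$, and suppose $\|O\|\le1$ and $\mathrm{Tr}\,O^2\le B$. To make $M$ predictions with error $\epsilon$ and failure probability $\delta$, this approach takes on the order of
$$
\kappa=\frac{d^2Bt}{\epsilon^2},\qquad t=\log\frac{2M}{\delta},
$$
uses of the channel.

The factor $d^2=4^n$ has since been reduced for unitary channels. Li, Yi, Zhou, and Zhu [4] obtained a cost linear in $d$. He *et al.* [5] showed that the optimal cost for constant $B$ and $t$ is $\Theta(\min\{d/\epsilon^2,d^{3/2}/\epsilon\})$. These protocols do not apply to noisy devices. For general channels, we know of no earlier lower bound that is superlinear in $d$.

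For states, collective measurements give large savings [6–8]. The best known bound for general states is $\mathcal O(t/\epsilon^2+t(B/\epsilon^2)^{2/3})$ [7]. Svetlichnyy [9] proved a lower bound with $t^{2/3}$ in place of $t$ in the second term, and conjectured that it is attainable. That lower bound does not transfer to Choi states, because only product observables are requested and the experimenter controls the channel inputs.

Here we identify the cost for general channels. If at most $k$ uses can be kept coherent, the relevant quantity is
$$
m_\star=\frac{dt}{\epsilon^2}+\kappa^{2/3}+\frac{\kappa}{\sqrt k}.\tag{1}
$$
For $t\le d$, we prove that $\mathcal O(m_\star)$ uses always suffice. We prove that $\Omega(m_\star)$ uses are necessary whenever $\epsilon\le c/\min\{B,\sqrt d\}$, with $c$ a universal constant. This covers observables of bounded rank at every sufficiently small error. At the opposite extreme, $B=d$ and constant error, we prove a lower bound that matches up to a factor $\log d$.

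The lower bounds are our main contribution. A weaker upper bound, linear in $t$, can be derived by inserting the Choi state into the second-moment formula of Ref. [7]. The optimal dependence on $t$ needs a new concentration bound, which also proves the conjecture of Ref. [9] for every fixed $\delta$.

We first define the task and restate the earlier guarantee. We then give the protocol and prove the upper and lower bounds, deferring three lemmas to the appendices. We close with consequences and open questions.

## II. Single-use and collective shadow tomography

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Frobenius norm. Fix $1\le B\le d$, $0<\epsilon\le1$, and $0<\delta\le1/3$. A *request* is a state $\rho$ together with an observable $O$ satisfying $\|O\|\le1$ and $\mathrm{Tr}\,O^2\le B$.

A protocol uses $\mathcal E$ at most $m$ times and keeps a classical record $Y$, from which it computes a prediction for any request. It *succeeds* if, for every channel and every list of at most $M$ requests, all predictions are within $\epsilon$ of $\mathrm{Tr}[\mathcal E(\rho)O]$ with probability at least $1-\delta$. Taking medians over a constant number of runs brings $\delta$ below any fixed constant, so our lower bounds may assume that $\delta$ is small. Sums over records stand for integrals when outcomes are continuous.

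A protocol is *$k$-coherent* if it proceeds in rounds of at most $k$ uses and passes only classical information between rounds. Within a round it may use arbitrary ancillas and arbitrary operations between uses. Every protocol is $m$-coherent.

The protocol of Ref. [2] is $1$-coherent. In our notation, its guarantee for Clifford circuits reads as follows.

**Theorem 1** (Ref. [2], Theorem 2). *Let $\mathcal S(O)=2\{[2(\mathrm{Tr}\,O)^2+\mathrm{Tr}\,O^2]\mathbb I+2(\mathrm{Tr}\,O)O+2O^2\}$. With random Clifford circuits on the input and output, it suffices to take*
$$
m=\frac{68\,d^2t}{\epsilon^2}\max\|\mathcal S(\rho)\|\,\|\mathcal S(O)\|,
$$
*where the maximum is over the requests.*

Since $\|\mathcal S(\rho)\|\ge4$ and $\|\mathcal S(O)\|\ge2\,\mathrm{Tr}\,O^2$, this is at least of order $\kappa$ in the worst case.

Collective measurements exploit permutation symmetry. The space of $k$ identical registers splits into isotypic components labeled by Young diagrams with $k$ boxes. The *content* of the box in row $i$ and column $j$ is $j-i$. We use three standard facts [10].

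- Restricting to permutations of $k-1$ registers removes one box from the diagram.
- The sum of the swaps of the remaining register with all the others has the content of that box as its eigenvalue.
- The operator $\sum_\pi\ell^{\mathrm{cyc}(\pi)}\pi$, where $\mathrm{cyc}$ counts cycles, acts on each component as $\prod_{\text{boxes}}(\ell+\text{content})$.

## III. Optimal process shadows

### A. Creating a collective process shadow

Let $\eta$ be the Choi operator of $\mathcal E$, so that $\mathrm{Tr}\,\eta=d$ and $\mathrm{Tr}[\mathcal E(\rho)O]=\mathrm{Tr}[\eta(\rho^T\otimes O)]$. Sending half of a maximally entangled state through the channel prepares $\sigma=\eta/d$.

Let $\Pi_\ell$ project $k$ copies onto the diagrams with exactly $\ell$ rows. Let $\gamma_\ell$ be the law of a $d^2\times\ell$ matrix $Z$ of independent standard complex Gaussians. Wick's theorem gives
$$
\Xi_\ell:=\int(ZZ^\dagger)^{\otimes k}\,d\gamma_\ell=\sum_\pi\ell^{\mathrm{cyc}(\pi)}\pi,
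$$
which is positive definite on the range of $\Pi_\ell$. The operators $\Pi_\ell$, $\Xi_\ell$, and $(ZZ^\dagger)^{\otimes k}$ commute. Hence
$$
\Pi_\ell\,\Xi_\ell^{-1}(ZZ^\dagger)^{\otimes k}\,d\gamma_\ell(Z)\tag{2}
$$
is a POVM with outcomes $(\ell,Z)$. It is a Gaussian version of the quasi-purification measurement of Ref. [8], written as a pretty good measurement in the manner of Ref. [11]. The protocol is:

1. Use the channel $k$ times to prepare $\sigma^{\otimes k}$.
2. Measure the POVM (2) and record $\hat\sigma=(ZZ^\dagger-\ell\,\mathbb I)/k$.
3. Repeat for $m/k$ rounds, and let $\zeta$ be $d$ times the mean of the records.
4. Answer the request $(\rho,O)$ with $\hat o=\mathrm{Tr}[\zeta(\rho^T\otimes O)]$.

**Theorem 2.** *Let $k\le64d^2B/\epsilon^2$. The protocol succeeds whenever $m$ is a multiple of $k$ and*
$$
m\ge\frac{8t}{\epsilon^2}\Big(d+\frac{4d^2B}{\sqrt k}\Big).
$$
*Consequently, if $t\le d$, then for every $k\ge1$ some $k$-coherent protocol succeeds with $\mathcal O(m_\star)$ uses.*

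*Proof.* We need the following lemma, proved in Appendix A.

**Lemma 1.** *For a state $\sigma$ of any dimension and Hermitian $F$ with $\|F\|_2\le1/2$,*
$$
\log\mathbb E\,e^{k\,\mathrm{Tr}[F(\hat\sigma-\sigma)]}\le2k\,\mathrm{Tr}(\sigma F^2)+8\sqrt k\,\mathrm{Tr}\,F^2.
$$

Take $F=\theta\,\rho^T\otimes O$ and write $o=\mathrm{Tr}[\mathcal E(\rho)O]$. Then $\mathrm{Tr}\,F^2\le\theta^2B$. Because $\mathcal E$ preserves the trace,
$$
\mathrm{Tr}(\sigma F^2)=\frac{\theta^2}{d}\mathrm{Tr}[\mathcal E(\rho^2)O^2]\le\frac{\theta^2}{d}.
$$
Put $v=2d+8d^2B/\sqrt k$. The rounds are independent, so
$$
\log\mathbb E\,e^{\theta m(\hat o-o)/d}\le\theta^2mv/d^2\qquad\text{for }|\theta|\sqrt B\le1/2.
$$
The assumption on $k$ allows $\theta=\pm\epsilon d/(2v)$. Markov's inequality then gives
$$
\Pr[|\hat o-o|>\epsilon]\le2e^{-m\epsilon^2/(4v)}\le\delta/M,
$$
and a union bound proves the first statement.

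For the second, use rounds of size $\min\{k,\lceil\kappa^{2/3}\rceil\}$. This size is allowed because $t\le d$ implies $\kappa^{2/3}\le d^2B/\epsilon^2$. Rounding $m$ up to a multiple of it adds at most $2\kappa^{2/3}$ uses. ∎

### B. A matching lower bound

The protocol above always uses the same input. A general protocol could instead entangle its inputs or feed earlier outputs back into the channel. Our central result shows that this gains at most a constant factor.

**Theorem 3.** *There are universal constants $c,d_0>0$ with the following property. If $d\ge d_0$, $t\le d$, and $\epsilon\le c/\min\{B,\sqrt d\}$, then every successful $k$-coherent protocol has $m=\Omega(m_\star)$.*

We pass from Fisher information to mutual information through a logarithmic Sobolev inequality [12], as has been done for state tomography [13] and for channel tomography without quantum memory [14]. The rate $k^{3/2}$ is known for measurements on $k$ copies of a state [13, 15]. The new ingredient, Lemma 2, establishes this rate for $k$ coherent and adaptive uses of a channel.

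*Proof.* Let $b$ be the largest power of two with $b\le\min\{B,d/2\}$. Then $b\ge B/2$. Put $D=db$.

*The channels.* For a Hermitian $D\times D$ matrix $H$ with $\|H\|<1$, the channel $\mathcal E_H$ acts on its input $A$ as follows. It adjoins a maximally entangled state of two $b$-dimensional registers $C$ and $C'$. It measures $R=AC$ with Kraus operators
$$
K_s=\sqrt{(\mathbb I+sH)/2},\qquad s=\pm1.
$$
It outputs $s$ and $C'$, with any remaining output qubits set to $|0\rangle$. Let $P_H$ be the law of the record. Appendix B proves the following lemma.

**Lemma 2.** *For $\|H\|\le1/2$ and every $k$-coherent protocol with at most $m$ uses,*
$$
\mathbb E_{Y\sim P_H}\|\nabla_H\log P_H(Y)\|_2^2\le m\min\{10\sqrt k,\,4D\}.
$$

*The requests.* Let $W$ be a Hermitian $b\times b$ matrix with $\|W\|=1$. Define
$$
O_W=|s{=}1\rangle\langle s{=}1|\otimes W^T\otimes|0\rangle\langle0|.
$$
Then $\mathrm{Tr}\,O_W^2\le B$ and
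$$
\mathrm{Tr}[\mathcal E_H(\rho)O_W]=\frac1{2b}\mathrm{Tr}[(\mathbb I+H)(\rho\otimes W)].
$$
Call a matrix $u$ *admissible* if
$$
u=\frac{(|i\rangle\langle v|+|v\rangle\langle i|)\otimes W}{\sqrt2\,\|W\|_2},
$$
where $|i\rangle,|v\rangle$ are orthonormal, $\|W\|=1$, and $\|W\|_2\ge\sqrt b/4$. Request $O_W$ on the two inputs $(|i\rangle\pm|v\rangle)/\sqrt2$. The rescaled difference of the predictions is an estimate $g_Y(u)$ of $\mathrm{Tr}(Hu)$. If both predictions are accurate, its error is at most
$$
\frac{4b\epsilon}{\sqrt2\,\|W\|_2}\le\Delta:=12\epsilon\sqrt b.
$$

Choose $Q$ mutually orthogonal real subspaces of the Hermitian matrices, each of dimension $\nu=\max\{d,b^2\}$:

- If $b^2\le d$, take one for each $i\le d/2$ and each Pauli string $W$. It consists of the matrices $(|i\rangle\langle v|+|v\rangle\langle i|)\otimes W$ with $v$ in the span of the last $d/2$ basis vectors.
- If $b^2>d$, take one for each pair $i<j$. It consists of the matrices $(|i\rangle\langle j|+|j\rangle\langle i|)\otimes W$ with $W$ Hermitian.

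In both cases $Q\nu\ge D^2/4$. In the first case every unit vector of each subspace is admissible. In the second, a uniformly random unit vector is admissible with probability $1-o(1)$ as $d\to\infty$. This is because a standard Gaussian Hermitian $b\times b$ matrix has operator norm $(2+o(1))\sqrt b$ and Frobenius norm $(1+o(1))b$ with high probability [16].

*The information available.* Let $X$ be a standard Gaussian vector in the space of Hermitian $D\times D$ matrices, and put $\alpha=4\Delta/\sqrt\nu$. Let $H$ be the Frobenius projection of $\alpha X$ onto the convex set $\{\|H\|\le1/2\}$. We have
$$
\alpha\sqrt D=48\epsilon\min\{b,\sqrt d\}\le48c.
$$
Since $\|X\|\le3\sqrt D$ with probability $1-o(1)$, taking $c\le1/288$ ensures $H=\alpha X$ with probability $1-o(1)$.

The Gaussian logarithmic Sobolev inequality [17] states that positive Lipschitz functions satisfy
$$
\mathbb E[f\log f]-\mathbb Ef\,\log\mathbb Ef\le\tfrac12\,\mathbb E\big[\|\nabla f\|_2^2/f\big].
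$$
Apply it to $f(X)=P_{H(X)}(y)$ and sum over $y$. The map $X\mapsto H$ is $\alpha$-Lipschitz, so Lemma 2 gives
$$
I(X;Y)\le\frac{8\Delta^2}{\nu}\,m\min\{10\sqrt k,4D\}.\tag{3}
$$

*The information required.* Fix one subspace and let $\mu$ be the uniform measure on its unit sphere. Let $x$ be the projection of $X$ onto the subspace, and put $u_*=x/\|x\|_2$.

Let $\beta$ be the $\mu$-measure of the admissible $u$ with $|g_Y(u)-\mathrm{Tr}(Hu)|>\Delta$. The admissible members of $M$ independent samples from $\mu$ define two lists of at most $M$ requests. Success therefore implies $\mathbb E[1-(1-\beta)^M]\le2\delta$. Since $1-(1-\beta)^M\ge\frac12\min\{1,M\beta\}$, Markov's inequality gives $\Pr[\beta>16\delta/M]\le1/4$ when $\delta\le1/16$.

Conditioned on $X$, an admissible $u_*$ corresponds to two fixed requests, which fail with probability at most $2\delta$. For small $\delta$ and large $d$, the following therefore hold together with probability at least $1/2$:

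- $H=\alpha X$ and $\frac34\sqrt\nu\le\|x\|_2\le2\sqrt\nu$;
- $u_*$ is admissible and $g_Y(u_*)$ has error at most $\Delta$;
- $\beta\le16\delta/M$.

Let $U_Y$ be the set of admissible unit vectors in the subspace with $g_Y(u)\ge2\Delta$. On this event $\mathrm{Tr}(Hu_*)\ge3\Delta$, so $u_*\in U_Y$. Every accurately estimated $u\in U_Y$ has $\alpha\,\mathrm{Tr}(xu)\ge\Delta$, and hence $\mathrm{Tr}(u_*u)\ge1/8$. That spherical cap has measure at most $e^{-\nu/128}$. Thus
$$
\mu(U_Y)\le p:=16\delta/M+e^{-\nu/128}.
$$

The event $\{u_*\in U_Y,\ \mu(U_Y)\le p\}$ has probability at least $1/2$. It would have probability at most $p$ if $u_*$ were independent of $Y$. By data processing,
$$
I(x;Y)\ge\tfrac12\log(1/p)-\log2=\Omega(t),
$$
where we used $t\le d\le\nu$, with $\delta$ small and $d$ large.

The $Q$ projections of $X$ are independent, so $I(X;Y)=\Omega(Qt)$. Comparison with Eq. (3) gives
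$$
m\min\{\sqrt k,\,db\}=\Omega(d^2bt/\epsilon^2).
$$
Hence $m=\Omega(\kappa/\sqrt k)$ and $m=\Omega(dt/\epsilon^2)$. Every protocol is $m$-coherent, so also $m=\Omega(\kappa^{2/3})$. ∎

### C. Observables of full rank

For $B=d$ and constant $\epsilon$ and $t$, Theorem 1 needs order $d^3$ uses, while Theorem 2 needs $\mathcal O(d^2)$. This case lies outside the range of Theorem 3, and we treat it by a different argument.

**Theorem 4.** *For $B=d$ and $\epsilon\le1/10$, every successful protocol has $m=\Omega(d^2/\log d)$, even when $M=1$.*

*Proof.* Take independent Haar-random unit vectors $\psi\in\mathbb C^d$ and $w\in\mathbb C^d\otimes\mathbb C^{d/2}$. We use the same letters for their projectors. Let $\sigma_w$ be the reduced state of $w$ on $\mathbb C^d$.

The channel measures its input with $\{\psi,\mathbb I-\psi\}$. On the first outcome, called a *hit*, it outputs $\sigma_w^T$. Otherwise it outputs $\mathbb I/d$. Hidden input directions and the counting of hits also appear in the testing bounds of Ref. [18]. Here we must additionally allow $\psi$ and $w$ to be revealed after the measurement. Appendix C proves the following lemma.

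**Lemma 3.** *There is a constant $c'>0$ such that, for large $d$ and $m\le c'd^2/\log d$, the law of $(\psi,w,Y)$ is within total variation distance $1/5$ of the law of $(\psi,w',Y)$. Here $w'$ is an independent copy of $w$.*

Assume $\delta\le1/100$, and let $O_w$ project onto the support of $\sigma_w^T$. The request $(\psi,O_w)$ has value $1$, so its prediction exceeds $7/8$ with probability at least $0.99$.

The value of $(\psi,O_{w'})$ has mean $1/2$, so it is at most $3/4$ with probability at least $1/3$. Its prediction therefore exceeds $7/8$ with probability at most $2/3+0.01$. The two probabilities differ by more than $1/5$, so $m>c'd^2/\log d$. ∎

## IV. Getting practical: consequences of the bounds

### A. Transition probabilities

A transition probability $\langle\phi|\mathcal E(\psi)|\phi\rangle$ is a request with $B=1$. At small constant error and constant $t$, its optimal cost is $\Theta(2^{4n/3})$ for general channels, compared with $\Theta(2^n)$ for unitary channels [5]. The hard channels in Theorem 3 then have $b=1$, so the larger cost already arises for two-outcome measurements.

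### B. Limited quantum memory

Setting $k=1$ in Theorem 3 shows that the factor $4^n$ in Theorem 1 is optimal without quantum memory. Ancillas and classical adaptivity do not reduce it. Storing $k$ Choi states saves a factor of order $\sqrt k$, until one of the first two terms of Eq. (1) dominates.

These statements concern arbitrary input states. The Pauli bounds of Ref. [2] exploit locality and can be smaller for local observables on highly mixed inputs.

### C. Shadows of states

Appendix A shows that Lemma 1 holds under the weaker condition $\|F\|\le1/2$ if the expectation is restricted to the event $\ell\le e^2\sqrt k$. This event does not depend on $F$, and it fails with probability at most $e^{-14\sqrt k}$.

Apply this to one round of $m$ copies of a state, with $F=\theta O$ and $\theta=\pm\epsilon/(4+16B/\sqrt m)$. The argument of Theorem 2 shows that
$$
m=\mathcal O\Big(\frac t{\epsilon^2}+\Big(\frac{Bt}{\epsilon^2}\Big)^{2/3}+\log^2\frac1\delta\Big)
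$$
copies suffice, for every $M$. At fixed $\delta$, this is the improvement conjectured in Ref. [9].

## V. Outlook

We have determined the cost of shadow process tomography up to constants when $t\le d$ and $\epsilon\le c/\min\{B,\sqrt d\}$. We have determined it up to a logarithm for $B=d$ with constant $\epsilon$ and $t$. We have not proved that Eq. (1) is tight in the remaining range, which includes $B=\sqrt d$ at constant error.

Two further questions are open. One is how the optimal exponent moves from $1$ to $4/3$ as the Kraus rank grows. The other is whether the same savings can be obtained with shallow circuits and compact records, since we have counted only channel uses.

## Appendix A: Proof of Lemma 1

We first bound the number of rows. Let $\Pi_S^+$ and $\Pi_S^-$ project onto the symmetric and antisymmetric subspaces of the registers in a set $S$. Then
$$
\Pi_{\text{at least }r\text{ rows}}\le\sum_{|S|=r}\Pi_S^-,\qquad
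\Pi_{\text{at least }r\text{ columns}}\le\sum_{|S|=r}\Pi_S^+.\tag{A1}
$$
Indeed, each sum acts as a nonnegative scalar on every irreducible representation. If the diagram has at least $r$ rows, the ranges of the $\Pi_S^-$ are nonzero and span an invariant subspace, hence the whole representation. The trace of the sum is then at least the dimension, so the scalar is at least $1$. The argument for columns is the same.

For any state, the expectation of $\Pi_S^-$ on its tensor power is the $r$th elementary symmetric polynomial of its spectrum. This is at most $1/r!$. Hence, for $r\ge e^2\sqrt k$,
$$
\Pr[\ell\ge r]\le\binom kr\frac1{r!}\le\Big(\frac{e^2k}{r^2}\Big)^r\le e^{-2r}.\tag{A2}
$$
It follows that $\mathbb E\,e^\ell\le e^{e^2\sqrt k}+1\le e^{8\sqrt k}$.

Now suppose $\|F\|\le1/2$ and put $\Sigma=(\mathbb I-F)^{-1}$. The substitution $Z\mapsto\Sigma^{1/2}Z$ gives
$$
\int e^{\mathrm{Tr}(FZZ^\dagger)}(ZZ^\dagger)^{\otimes k}\,d\gamma_\ell=(\det\Sigma)^\ell\,\Sigma^{\otimes k}\,\Xi_\ell.
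$$
Define $a=\log\det\Sigma-\mathrm{Tr}\,F$ and $\tilde\sigma=\Sigma^{1/2}\sigma\Sigma^{1/2}/\mathrm{Tr}(\sigma\Sigma)$. We obtain the exact formula
$$
\mathbb E\,e^{k\,\mathrm{Tr}(F\hat\sigma)}=[\mathrm{Tr}(\sigma\Sigma)]^k\sum_\ell e^{a\ell}\,\mathrm{Tr}(\Pi_\ell\,\tilde\sigma^{\otimes k}).\tag{A3}
$$
Since $\Sigma\le\mathbb I+F+2F^2$, the prefactor is at most $\exp[k\,\mathrm{Tr}(\sigma F)+2k\,\mathrm{Tr}(\sigma F^2)]$. Also $0\le a\le\mathrm{Tr}\,F^2$. If $\|F\|_2\le1/2$, then $a\le1$, and Jensen's inequality bounds the sum by $(\mathbb E_{\tilde\sigma}e^\ell)^a\le e^{8a\sqrt k}$. This proves the lemma. ∎

Equation (A3) holds term by term in $\ell$. The terms with $\ell\le e^2\sqrt k$ contribute at most $e^{8a\sqrt k}$ to the sum for every $a\ge0$. Together with Eq. (A2), this gives the variant used in Sec. IV C.

## Appendix B: Proof of Lemma 2

The scores of successive rounds are martingale differences, so their mean squared norms add. It suffices to prove the bounds $4Dk$ and $10k^{3/2}$ for one round of $k$ uses.

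Append the signs $s_1,\dots,s_k$ to the record, which cannot decrease the Fisher information. Retain the registers $R_1,\dots,R_k$ that the channel would discard. Write $\langle\cdot\rangle$ for expectation in their state conditioned on the record.

Nothing acts on $R_j$ after the $j$th use. The unnormalized conditional state is therefore $(\bigotimes_jK_{s_j})\,\omega\,(\bigotimes_jK_{s_j})$, where $\omega\ge0$ depends on the record but not on $H$. Its trace is
$$
P_H=2^{-k}\,\mathrm{Tr}\Big[\omega\bigotimes_j(\mathbb I+s_jH)\Big].
$$
Let $J_j=(\mathbb I+s_jH)^{-1/2}$ act on $R_j$, so that $\|J_j\|^2\le2$. Differentiation shows that $G=\nabla_H\log P_H$ satisfies
$$
\mathrm{Tr}(GF)=\langle T(F)\rangle,\qquad T(F):=\sum_js_jJ_jF_jJ_j,
$$
where $F_j$ denotes $F$ acting on $R_j$. In particular, $G$ has trace norm at most $2k$.

Let $F$ now be an operator on $R_1\cdots R_j$ that depends only on $s_1,\dots,s_{j-1}$. Then
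$$
\mathbb E\,\langle s_jJ_jFJ_j\rangle=0.\tag{B1}
$$
To see this, average over everything after the $j$th use, which leaves the state of $R_1\cdots R_j$ unchanged. Since $K_{s_j}J_j=\mathbb I/\sqrt2$, the sum over $s_j$ then produces $\frac12\sum_{s_j}s_jF=0$.

*The first bound.* In a fixed orthonormal basis, Cauchy–Schwarz gives
$$
\|G\|_2^2\le\sum_{a,a'}\big\langle T(|a\rangle\langle a'|)^\dagger\,T(|a\rangle\langle a'|)\big\rangle.
$$
Terms involving two different registers have mean zero by Eq. (B1). Each single register contributes $\mathrm{Tr}(J_j^2)\langle J_j^2\rangle\le4D$. Thus $\mathbb E\|G\|_2^2\le4Dk$.

*The second bound.* Let $\{|w\rangle\}$ be an eigenbasis of $G$, with eigenvalues $g_w$. Let $S_{jl}$ swap $R_j$ and $R_l$. Summing $a$ over the eigenbasis gives
$$
\begin{aligned}
g_w^2&\le\sum_a\big\langle T(|w\rangle\langle a|)^\dagger\,T(|w\rangle\langle a|)\big\rangle\\
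&\le4k+\sum_{j\ne l}s_js_l\big\langle J_jJ_l\,|w\rangle\langle w|_l\,S_{jl}\,J_jJ_l\big\rangle,
\end{aligned}
$$
because each single register contributes $\langle w|J_j^2|w\rangle\langle J_j^2\rangle\le4$.

Let $P$ project onto the eigenvectors with $g_w^2>4k$, and put
$$
V_l=\sum_{j>l}s_jJ_jS_{jl}J_j.
$$
Sum the preceding inequality over these eigenvectors. Since $P_jS_{jl}=S_{jl}P_l$, the terms $(j,l)$ and $(l,j)$ are complex conjugates. Therefore
$$
\sum_w(g_w^2-4k)_+\le2\,\mathrm{Re}\sum_ls_l\langle J_lP_lV_lJ_l\rangle\le2\sqrt2\sum_l\langle J_lV_l^2J_l\rangle^{1/2}.
$$

The last expression no longer contains $P$, which depends on the entire record. Moreover, $V_l$ involves only signs later than $s_l$. Equation (B1), applied at the larger of the two summation indices, therefore removes every cross term of $\mathbb E\langle J_lV_l^2J_l\rangle$. Each of the $k-l$ remaining terms has norm at most $8$. By Jensen's inequality,
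$$
\mathbb E\sum_w(g_w^2-4k)_+\le8\sum_{l=1}^k\sqrt{k-l}\le\tfrac{16}3k^{3/2}.
$$
Finally,
$$
\sum_w\min\{g_w^2,4k\}\le2\sqrt k\sum_w|g_w|\le4k^{3/2}.
$$
Adding the last two bounds gives $\mathbb E\|G\|_2^2\le10k^{3/2}$. ∎

## Appendix C: Proof of Lemma 3

Let $h=\lfloor c_1d/\log d\rfloor$ for a small constant $c_1$. Assume that the protocol makes exactly $m\le dh/100$ uses. All $o(1)$ terms refer to $d\to\infty$.

*1. Limiting the number of hits.* The operator $\Lambda=\mathbb E_w(d\sigma_w)^{\otimes h}$ lies in the center of the permutation algebra. As in mixedness testing [19], it is close to the identity, which we now verify.

Write $\mathrm{tr}$ for the normalized trace, and put $N=d^2/2$ and $F=d\sigma_{w'}\otimes\mathbb I$. We have $\mathrm{Tr}\,F^j\le N\|F\|^{j-1}$ and $\mathbb E\,w^{\otimes h}=\sum_\pi\pi/\prod_{i=0}^{h-1}(N+i)$. Hence
$$
\mathrm{tr}\,\Lambda^2=\mathbb E\langle w|F|w\rangle^h\le\mathbb E\prod_{i=0}^{h-1}\frac{N+i\|F\|}{N+i}\le\mathbb E\,e^{h^2\|F\|/d^2}.
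$$
Concentration for random reduced states gives $\Pr[\|F\|>x]\le e^{-x}$ for all $x$ above a universal constant [16]. Thus $\mathrm{tr}(\Lambda-\mathbb I)^2=o(1)$.

Consider a truncated experiment that prepares $h$ copies of $\sigma_w^T$ in advance. It hands them out at the first $h$ hits and otherwise outputs $\mathbb I/d$. Averaged over $w$, these copies are within $o(1)$ of maximally mixed in trace distance.

With maximally mixed copies, the input states do not depend on $\psi$, and the mean number of hits is $m/d$. So more than $h$ hits occur with probability at most $0.01+o(1)$. The true and truncated experiments agree until hit $h+1$. Their laws of $(\psi,w,Y)$ are therefore within total variation distance $0.01+o(1)$.

*2. Purifying the outputs.* Run the protocol against a device that stores each input $A_j$, returns half of a fresh maximally entangled pair, and stores the other half $C_j$. The record $y$ has some probability $p_y$ and leaves a state $\tau_y$ on the registers $R_j=A_jC_j$. Neither depends on $\psi$ or $w$.

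Let $\mathcal N_\psi$ measure every $A_j$ with $\{\psi,\mathbb I-\psi\}$ and keep the $C_j$ of the first $h$ hits. It then pads to $h$ registers with maximally mixed states and permutes them uniformly. Inserting $d\sigma_w$ on one half of a maximally entangled pair and tracing that half leaves $\sigma_w^T$ on the other. The truncated experiment therefore has outcome probabilities
$$
P(y|\psi,w)=p_y\,\mathrm{Tr}[\mathcal N_\psi(\tau_y)(d\sigma_w)^{\otimes h}].
$$
Also $\sum_yp_y\mathcal N_\psi(\tau_y)=\mathbb I/d^h$, since the $h$ kept registers could equally be untouched halves of pairs prepared in advance.

*3. Removing atypical components.* Permutations act either on the $R_j$ or on the $C_j$ alone, and the isotypic projectors of these two actions commute. Let $\Gamma$ project onto the subspace where both diagrams have fewer than $d$ rows and fewer than $d$ columns.

In the state $\bar\tau=\sum_yp_y\tau_y$, the register $C_j$ is maximally mixed and uncorrelated with $R_1\cdots R_{j-1}A_j$. Let $|S|=r\le d$, $j=\max S$, and $S'=S\setminus\{j\}$. For either action,
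$$
\Pi_S^\pm=\frac1r\,\Pi_{S'}^\pm\Big(\mathbb I\pm\sum_{l\in S'}S_{lj}\Big)\Pi_{S'}^\pm.
$$
Averaging a swap over $C_j$ leaves an operator of norm $1/d$. Hence $\mathrm{Tr}(\bar\tau\Pi_S^\pm)\le(2/r)\,\mathrm{Tr}(\bar\tau\Pi_{S'}^\pm)$. Iterating and using Eq. (A1),
$$
\xi:=\mathrm{Tr}[\bar\tau(\mathbb I-\Gamma)]\le4\binom md\frac{2^d}{d!}\le4\Big(\frac{2e^2m}{d^2}\Big)^d=o(1).
$$

Let $\Pi$ be the spectral projector onto $\Lambda\le2$, and define
$$
L_y(\psi,w)=\mathrm{Tr}[\mathcal N_\psi(\Gamma\tau_y\Gamma)\,\Pi\,(d\sigma_w)^{\otimes h}].
$$
We compare $P$ with $p_yL_y$ in the norm $\mathbb E_{\psi,w}\sum_y|\cdot|$. Inserting $\Pi$ costs $\mathrm{tr}[(\mathbb I-\Pi)\Lambda]\le2\,\mathrm{tr}(\Lambda-\mathbb I)^2=o(1)$.

To insert $\Gamma$, write $\tau_y-\Gamma\tau_y\Gamma=(\mathbb I-\Gamma)\tau_y+\Gamma\tau_y(\mathbb I-\Gamma)$. The positive operator $\mathcal N_\psi^\dagger(\Pi(d\sigma_w)^{\otimes h})$ has $w$-average at most $2\mathbb I$. By Cauchy–Schwarz, each of the two terms costs at most $2\sqrt\xi$. The total cost is $o(1)$.

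*4. Bounding marginals.* Fix $y$. For $1\le r\le h$, let $G_r$ be the sum of the marginals of $\Gamma\tau_y\Gamma$ over ordered $r$-tuples of distinct registers $R_j$. We claim that tracing out any subset of its $r$ systems $A$ leaves an operator of norm at most $(3d)^r$.

By symmetry, let the traced systems come last. Introduce $r$ auxiliary registers. The $a$th is a copy of $AC$ if the $a$th system $A$ is kept, and a copy of $C$ otherwise. Let $S_{ja}$ swap it with the corresponding part of $R_j$, and put
$$
T_a=\sum_{j_1,\dots,j_a\text{ distinct}}S_{j_11}\cdots S_{j_aa},\qquad T_0=\mathbb I.
$$
The expectation of the partially traced $G_r$ in a pure state $u$ is $\mathrm{Tr}[(\Gamma\tau_y\Gamma\otimes u)T_r]$. It therefore suffices to bound $\|T_r\Gamma\|$. Separating repeated indices gives
$$
T_a=\Big(\sum_jS_{ja}\Big)T_{a-1}-T_{a-1}\sum_{a'<a}S'_{a'a},
$$
where $S'_{a'a}$ swaps auxiliary register $a$ with the corresponding part of $a'$.

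Each term of $T_{a-1}$ commutes with the permutations of all but $a-1$ registers. By the branching rule, both diagrams on the range of $T_{a-1}\Gamma$ have at most $d+a-1$ rows and columns. On this range $\sum_jS_{ja}$ has norm at most $d+a-1$, because its eigenvalues are contents of an added box. Hence $\|T_a\Gamma\|\le(d+2a-2)\|T_{a-1}\Gamma\|$, which proves the claim.

Now let $G_r(\psi)=\langle\psi^{\otimes r}|G_r|\psi^{\otimes r}\rangle$, an operator on $C^{\otimes r}$, and let $q=\lceil\log d\rceil$. Factor $G_r=VV^\dagger$. The Haar average of $\mathrm{Tr}\,G_r(\psi)^q$ is a sum of $(qr)!$ contractions, each with weight at most $d^{-qr}$. Each contraction is a ring of $2q$ tensors, alternately $V$ and $V^\dagger$. Every $A$ index joins a $V$ to a $V^\dagger$.

Cut the ring at a $C^{\otimes r}$ index and read the tensors in order. For each tensor, regard the $A$ indices joined to earlier tensors as inputs and its other $A$ indices as outputs. Its squared operator norm is then the norm of a partial trace of $G_r$ covered by the claim. The contraction is the trace of an operator on $C^{\otimes r}$ of norm at most $(3d)^{qr}$. Therefore $\mathbb E_\psi\mathrm{Tr}\,G_r(\psi)^q\le d^r(3qr)^{qr}$, and
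$$
\mathbb E_\psi\|G_r(\psi)\|\le(3eqr)^r.
$$

Let $\omega=\mathcal N_\psi(\Gamma\tau_y\Gamma)$, and let $\omega_i$ be its marginal on $i$ registers. Sum over ordered $i$-tuples, grouping them by which $r$ positions hold hits. Each group is bounded above by $G_r(\psi)\otimes(h\mathbb I/d)^{\otimes(i-r)}$, where $G_0\le1$. Since $h\le d$,
$$
i!\binom hi\,\mathbb E_\psi\|\omega_i\|\le\sum_{r=0}^i\binom ir(3eqi)^r\le(10qi)^i.\tag{C1}
$$

*5. Bounding the variance.* Let $E=\mathbb C^{d/2}$ be the purifying system, and put
$$
\Upsilon=d^h(\Pi\omega\otimes\mathbb I)\,\mathbb E_w[w^{\otimes h}].
$$
Since $\omega$ is permutation invariant, $\Upsilon$ is positive and supported on the symmetric subspace. It commutes with $U_E^{\otimes h}$ for every unitary $U_E$. Moreover, $\mathrm{Tr}_E\Upsilon=\Pi\omega\Lambda\le2\omega$.

Write $N_h=\binom{N+h-1}h$. Then $L_y=N_h\,\mathrm{Tr}(\Upsilon w^{\otimes h})$ and $\mathbb E_wL_y=\mathrm{Tr}\,\Upsilon\le2$. Group the permutations of $2h$ registers by the number $i$ moved from the first half to the second. This gives
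$$
\mathbb E_wL_y^2=\frac{N_h^2}{N_{2h}\binom{2h}h}\sum_{i=0}^h\binom hi^2\mathrm{Tr}\,\Upsilon_i^2,
$$
where $\Upsilon_i$ is the marginal on $i$ copies. The prefactor is at most $1$, and the $i=0$ summand is $(\mathbb E_wL_y)^2$.

The symmetric subspace of $(C\otimes E)^{\otimes i}$ decomposes as $\bigoplus_\lambda Q_\lambda^C\otimes Q_\lambda^E$, where the $Q_\lambda$ are irreducible representations of the unitary groups [20]. By invariance, $\Upsilon_i=\bigoplus_\lambda X_\lambda\otimes\mathbb I$. Tracing out $E$ multiplies the eigenvalues of $X_\lambda$ by
$$
\frac{\dim Q_\lambda^E}{f^\lambda}=\frac1{i!}\prod_{\text{boxes}}\Big(\frac d2+\text{content}\Big)\ge\frac{(d/4)^i}{i!},
$$
where $f^\lambda$ is the dimension of the symmetric-group representation. Thus
$$
\mathrm{Tr}\,\Upsilon_i^2\le2\|\Upsilon_i\|\le4\,i!\,(4/d)^i\|\omega_i\|.
$$
Equation (C1) now gives, for sufficiently small $c_1$,
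$$
\mathbb E_\psi\mathrm{Var}_wL_y\le4\sum_{i\ge1}\binom hi\Big(\frac{40qi}d\Big)^i\le4\sum_{i\ge1}\Big(\frac{40eqh}d\Big)^i\le\frac1{100}.
$$

In the norm of Step 3, $p_yL_y$ is therefore within $0.1$ of its average over $w$. By Steps 1 and 3, it is within $0.02+o(1)$ of the true outcome probabilities, and the same holds after averaging over $w$. The total variation distance in the lemma is at most $\frac12(0.1+0.04)+o(1)<1/5$. ∎
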